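# A short proof of the Barles–Topp Lipschitz estimate for censored nonlocal Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles and Topp proved that bounded viscosity subsolutions of $-\mathcal I u+b_0|Du|^m=A_0$ are Lipschitz up to the boundary when $\mathcal I$ is a censored operator of order $\sigma<1$ and $m>\sigma$. We give a short, self-contained proof. One test function and one integration along segments show that the Lipschitz constant of $u$ above scale $\varepsilon$ is controlled by its own $(\sigma/m)$-th power. No preliminary regularity estimate or boundary barrier is needed. The proof also works in Lipschitz domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain and write $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $0<\sigma<1$, $m>\sigma$, $b_0>0$ and $A_0\ge0$. For each $x\in\Omega$, let $\nu_x$ be a nonnegative Borel measure supported in $\overline\Omega-x$. We consider the equation

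$$
-\int\big[u(x+z)-u(x)\big]\,\nu_x(dz)+b_0|Du(x)|^m=A_0\qquad\text{in }\Omega. \tag{1}
$$

As in [3], a bounded upper semicontinuous function $u:\overline\Omega\to\mathbb R$ is a *viscosity subsolution* if the following holds. Whenever $\phi\in C^1(\overline\Omega)$ and $u-\phi$ attains its maximum over $\overline\Omega$ at $y\in\Omega$, we have, for all $\delta>0$,

$$
b_0|D\phi(y)|^m\le A_0+\int_{|z|<\delta}[\phi(y+z)-\phi(y)]\,\nu_y(dz)+\int_{|z|\ge\delta}[u(y+z)-u(y)]\,\nu_y(dz). \tag{2}
$$

**Theorem.** *Let $\Omega$ be a bounded Lipschitz domain, let $u$ be a bounded viscosity subsolution of (1), and put $M=\operatorname{osc}_\Omega u$. Assume that*

* **(a)** *$\nu_x(\{|z|\ge s\})\le C_1s^{-\sigma}$ for all $x\in\Omega$ and $s>0$;*
* **(b)** *either $\nu_x(\partial\Omega-x)=0$ for all $x\in\Omega$, or $u(\xi)=\limsup_{\Omega\ni y\to\xi}u(y)$ for all $\xi\in\partial\Omega$.*

*Then, with $C$ depending only on $\Omega,\sigma,m,b_0$ and $C_1$,*

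$$
|u(x)-u(y)|\le C\Big(A_0^{1/m}+M^{\frac{1-\sigma}{m-\sigma}}+M\Big)|x-y|\qquad\text{for all }x,y\in\Omega .
$$

This contains the main result of Barles and Topp [3, Theorem 3.5], including the range $\sigma<m\le1$. Their theorem gives a Lipschitz constant depending on the data and on $\operatorname{osc}_{\overline\Omega}u$, for $C^1$ domains and under their hypotheses (M0)–(M2). Section 4 checks that those hypotheses imply (a) and (b).

### Previous work

Capuzzo Dolcetta, Leoni and Porretta [6] proved Hölder estimates for subsolutions of second-order equations with a superquadratic gradient term, and Barles [1] gave a short proof. Barles, Koike, Ley and Topp [2, Theorems 2.1 and 2.2] treated nonlocal equations. For $\sigma<1<m$ they obtained interior Lipschitz estimates, and $C^{0,1-\sigma/m}$ estimates up to a $C^{1,1}$ boundary. Biswas, Sen and Topp [5, Theorem 1.1] recently proved interior estimates for subsolutions with the fractional $p$-Laplacian. Their estimate is Lipschitz when $sp<p-1<m$.

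The only proof of the *global* Lipschitz estimate that I know is the original one in [3]. It has five stages:

1. a maximum argument giving an interior gradient bound of order $d^{-1}$;
2. an improvement to $d^{-\sigma/m}$, using Rademacher's theorem and the equation almost everywhere;
3. a global Hölder estimate, obtained by integration;
4. an estimate for the nonlocal operator applied to $d^\beta$;
5. a second maximum argument, with the test function $L|y-x|-\eta d^\beta(y)$.

The last stage is the longest. It uses that $d$ is $C^1$ near $\partial\Omega$, and it splits into cases according to the position of the maximum point and the size of $m$.

### What is new

Put $\theta=\sigma/m<1$. If $u$ were already known to have a finite Lipschitz constant $S$, the nonlocal term would be $O(S^\sigma)$. The equation would then give $S\le C(1+S^\theta)$, which bounds $S$. So the whole difficulty is finiteness.

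We avoid it by taking $S$ to be the best constant in

$$u(y)-u(x)\le S\,(|y-x|+\varepsilon).$$

This constant is finite for every bounded function. One maximum argument and one integration show that it still satisfies $S\le C(1+S^\theta)$, uniformly in $\varepsilon$. Thus arguments of the size of stages 1 and 3 already give the Lipschitz bound, and stages 2, 4 and 5 disappear. As by-products, the boundary need only be Lipschitz, and no continuity of $x\mapsto\nu_x$ is required.

The individual tools are classical. Comparison with cone-like functions is standard for coercive equations; see [1] and [3, Lemma 3.1]. Integrating a gradient bound along paths that leave the boundary nontangentially goes back to Hardy and Littlewood; see [7]. The constant $S$ is a variant of the "Lipschitz constant for large distances" of nonlinear functional analysis [4, Chapter 1]. No result from these sources is used below.

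## 2. Two elementary facts

Assume the hypotheses of the theorem. We may suppose $M>0$. Put
$$E=\frac{C_1M^{1-\sigma}}{1-\sigma}.$$

**Lemma 1.** *Suppose that $\phi$ is $C^1$ near $y\in\Omega$ and that $u-\phi$ has a local maximum at $y$. If $a>0$ and $u(\xi)-u(y)\le a|\xi-y|$ for all $\xi\in\Omega$, then*
$$b_0|D\phi(y)|^m\le A_0+Ea^\sigma .$$

*Proof.* Normalize so that $\phi(y)=u(y)$. Replace $\phi$ by $\chi\phi+(1-\chi)\sup_{\overline\Omega} u$, where $0\le\chi\le1$ is a smooth cutoff with small support that equals $1$ near $y$. The maximum is now global, so (2) applies. By (a), for every $R>0$,

$$
\int\min\{R,a|z|\}\,\nu_y(dz)=\int_0^R\nu_y(\{|z|\ge s/a\})\,ds\le\frac{C_1R^{1-\sigma}}{1-\sigma}\,a^\sigma .
$$

Taking $R=a\delta$ shows that the first integral in (2) tends to $0$ as $\delta\to0$. By either alternative in (b), $u(y+z)-u(y)\le\min\{M,a|z|\}$ for $\nu_y$-almost every $z$. Taking $R=M$ therefore bounds the second integral by $Ea^\sigma$. ∎

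The second fact is the usual cone property: two nearby points of a Lipschitz domain see a common ball.

**Lemma 2.** *There are $h_0>0$ and $\kappa\ge1$, depending only on $\Omega$, with the following property. If $x,y\in\Omega$ and $0<h=|x-y|\le h_0$, there is a point $w$ such that, for both $p=x$ and $p=y$,*

$$
|w-p|\le\kappa h\qquad\text{and}\qquad B_{th}\big(p+t(w-p)\big)\subset\Omega\quad\text{for }0<t\le1 .
$$

*Proof.* By compactness, there are $\rho>0$ and $\ell\ge1$ such that in each ball $B_\rho(x)$, $x\in\Omega$, the domain coincides with a rotated epigraph $\{f>0\}$, where $f(\xi)=\xi_N-g(\xi')$ is $\ell$-Lipschitz on $\mathbb R^N$. (For a ball inside $\Omega$, use a half-space containing it.)

Take $\kappa=2\ell+1$, $h_0=\rho/\kappa$ and $w=x+2\ell h\,e_N$. Then $|w-p|\le\kappa h$. Any $q\in B_{th}(p+t(w-p))$ satisfies $|q-x|<\kappa h\le\rho$ and has the form $q=p+2\ell th\,e_N+v$ with $|v|<2th$. Hence $f(q)\ge f(p)+2\ell th-\ell|v|>0$, so $q\in\Omega$. ∎

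## 3. Proof of the theorem

Recall that $\theta=\sigma/m\in(0,1)$. Since $m>\sigma$, we can take $L=C\big(A_0^{1/m}+M^{(1-\sigma)/(m-\sigma)}\big)$, with $C=C(\sigma,m,b_0,C_1)$ so large that

$$
b_0L^m>A_0+E(5L)^\sigma. \tag{3}
$$

Fix $\varepsilon>0$, and let $S$ be the least number $\ge L$ such that

$$
u(y)-u(x)\le S\,(|y-x|+\varepsilon)\qquad\text{for all }x,y\in\Omega. \tag{4}
$$

It is finite, since $S\le\max\{L,M/\varepsilon\}$. We shall bound $S$ independently of $\varepsilon$.

**Step 1: the test function.** Define continuous functions on $\Omega$ by

$$
r=\frac d2,\qquad \Lambda=S\Big(1+\frac\varepsilon r\Big),\qquad K=L^{1-\theta}\Lambda^\theta .
$$

Note that $L\le K\le\Lambda$. We claim that

$$
u(y)-u(x)\le K(x)\,|y-x|+\frac{\Lambda(x)}{r(x)}\,|y-x|^2\qquad\text{for all }x,y\in\Omega. \tag{5}
$$

Fix $x$, write $r,\Lambda,K$ for the values at $x$, and let $\phi(y)$ be the right side of (5). By (4),

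$$
u(\xi)-u(\zeta)\le\Lambda|\xi-\zeta|\qquad\text{whenever }\xi,\zeta\in\Omega\text{ and }|\xi-\zeta|\ge r. \tag{6}
$$

So (5) holds when $|y-x|\ge r$, and it also holds at $y=x$.

Suppose it fails somewhere. Since $\overline{B_r(x)}\subset\Omega$, the upper semicontinuous function $u-\phi$ then attains its maximum over $\Omega$ at a point $y$ with $0<|y-x|<r$. Near this point $\phi$ is smooth, and $|D\phi(y)|\ge K$. On $B_{2r}(x)$ the function $\phi$ is Lipschitz with constant $K+4\Lambda\le5\Lambda$. Therefore

$$
u(\xi)-u(y)\le\phi(\xi)-\phi(y)\le5\Lambda|\xi-y|\qquad\text{for }|\xi-y|<r .
$$

The remaining points $\xi\in\Omega$ are covered by (6). Lemma 1, with $a=5\Lambda$, now gives

$$
b_0L^m(\Lambda/L)^\sigma=b_0K^m\le A_0+E(5\Lambda)^\sigma .
$$

Dividing by $(\Lambda/L)^\sigma\ge1$ contradicts (3). This proves (5).

**Step 2: integration.** Divide a segment $[p,w]\subset\Omega$ into $n$ equal pieces, and apply (5) to the endpoints of each piece, in both orders. The quadratic terms add up to $O(1/n)$, and the linear terms form a Riemann sum. Letting $n\to\infty$ gives

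$$
|u(w)-u(p)|\le|w-p|\int_0^1K\big(p+t(w-p)\big)\,dt. \tag{7}
$$

Now let $x,y\in\Omega$ with $0<h=|x-y|\le h_0$. Take $w$ from Lemma 2 and let $p\in\{x,y\}$. At the point $p+t(w-p)$, $0<t\le1$, we have $d\ge th$, and hence

$$
K\le L^{1-\theta}S^\theta\Big(1+\frac{2\varepsilon}{th}\Big)^{\theta}\le L^{1-\theta}S^\theta\,t^{-\theta}\,\frac{h+2\varepsilon}{h}.
$$

Insert this in (7), use $|w-p|\le\kappa h$, and add the estimates for $p=x$ and $p=y$. With $\Gamma=4\kappa/(1-\theta)$, we obtain

$$
|u(x)-u(y)|\le\Gamma L^{1-\theta}S^\theta\,(|x-y|+\varepsilon)\qquad\text{for }|x-y|\le h_0. \tag{8}
$$

**Step 3: absorption.** If $|x-y|>h_0$, then $|u(x)-u(y)|\le (M/h_0)|x-y|$. Together with (8), this shows that (4) remains true with $S$ replaced by $\max\{\Gamma L^{1-\theta}S^\theta,\,M/h_0\}$, a number which is at least $L$. By the minimality of $S$,

$$
S\le\max\{\Gamma L^{1-\theta}S^\theta,\ M/h_0\}.
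$$

Since $S$ is finite and $\theta<1$, it follows that

$$
S\le\max\{\Gamma^{1/(1-\theta)}L,\ M/h_0\}. \tag{9}
$$

This bound does not depend on $\varepsilon$. Insert it in (4) and let $\varepsilon\to0$. ∎

## 4. The hypotheses of Barles and Topp

We check that the theorem contains [3, Theorem 3.5] as stated. A $C^1$ domain is Lipschitz, and $M\le\operatorname{osc}_{\overline\Omega}u$. Hypothesis (M0-1) of [3] says that $\nu_x$ is supported in $\overline\Omega-x$. Hypothesis (M1) with $\beta=0$ gives (a).

Hypothesis (M0-2) gives the first alternative in (b). It requires that, for any set $D$ and any bounded function $v$ that is $C^1$ near $x$, the map

$$
y\mapsto\int_D[v(y+z)-v(y)]\,\nu_x(dz)
$$

be continuous near $x$. (The following argument is unchanged if one reads $\nu_y$ for $\nu_x$ here.)

Write $\partial\Omega$ as a finite union of compact pieces $F$, each with a direction $e$ such that $F+te\subset\Omega$ for small $t>0$. Given $x\in\Omega$, take $v=\mathbf 1_{\partial\Omega}$ and $D=F-x$. At $y=x+te$ the integrand vanishes on $D$ for small $t>0$. At $y=x$ the integral equals $\nu_x(F-x)$. By continuity $\nu_x(F-x)=0$, and therefore $\nu_x(\partial\Omega-x)=0$.

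## 5. Two remarks

Neither remark is needed for the theorem.

**Condition (b) cannot be dropped.** Take $\Omega=(0,1)$ and $\nu_x=x^{-\sigma}\delta_{-x}$, so that (a) holds with $C_1=1$. Let $u(0)=2$ and $u(x)=x^{1-\theta}$ for $x>0$. The integral in (1) equals $x^{-\sigma}(2-x^{1-\theta})$, which is at least $x^{-\sigma}\ge|u'(x)|^m$. So $u$ is a bounded subsolution with $b_0=1$ and $A_0=0$, but it is not Lipschitz in $\Omega$.

**The oscillation bound [3, Corollary 3.4] also follows.** Since $\Omega$ is bounded and connected, any two of its points are joined by a chain of points of $\Omega$ with steps of length at most $h_0$. The number of steps is bounded in terms of $\Omega$. So (8) and (9), with $\varepsilon=h_0$, give $M\le CL^{1-\theta}\max\{L,M\}^\theta$. Hence

$$
M\le C'L\le C''\big(A_0^{1/m}+M^{(1-\sigma)/(m-\sigma)}\big).
$$

If $m>1$, the exponent of $M$ on the right is less than $1$. In that case $M$, and with it the Lipschitz constant of $u$, is bounded in terms of the data alone.

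## References

1. G. Barles, *A short proof of the $C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic viscous Hamilton–Jacobi equations and applications*, Nonlinear Anal. 73 (2010), 31–47.
2. G. Barles, S. Koike, O. Ley and E. Topp, *Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians*, Calc. Var. Partial Differential Equations 54 (2015), 539–572; arXiv:1404.4695.
3. G. Barles and E. Topp, *Lipschitz regularity for censored subdiffusive integro-differential equations with superfractional gradient terms*, Nonlinear Anal. 131 (2016), 3–31; arXiv:1412.2621.
4. Y. Benyamini and J. Lindenstrauss, *Geometric Nonlinear Functional Analysis, Vol. 1*, American Mathematical Society, 2000.
5. A. Biswas, A. Sen and E. Topp, *Lipschitz regularity for fractional $p$-Laplacian with coercive gradients*, arXiv:2604.07489 (2026).
6. I. Capuzzo Dolcetta, F. Leoni and A. Porretta, *Hölder estimates for degenerate elliptic equations with coercive Hamiltonians*, Trans. Amer. Math. Soc. 362 (2010), 4511–4536.
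7. F. W. Gehring and O. Martio, *Lipschitz classes and quasiconformal mappings*, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 203–219.

Statement numbers for [2], [3] and [5] refer to the arXiv versions.
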